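# Prior-free path integral bounds on thermal conductivity and the divergence of the transport lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path Integral Monte Carlo (PIMC) calculations of the thermal conductivity of quantum solids have relied on a model for the heat-current spectrum. We replace the model by an inequality. Four imaginary-time averages, involving the current and a trial functional of the paths, bound the Green–Kubo integral and the transport lifetime from below. We then construct a trial functional, a dressed quasi-momentum, for which these bounds can be evaluated analytically. For three-dimensional crystals with acoustic phonons and uniformly stable interactions, at fixed anharmonicity and low temperature $T$, we prove that the Green–Kubo integral up to time $t$ is at least $c\,tT^3/(\ln t)^8$ for all $1/T\le t\le \exp(cT^{-1/5})$. The transport lifetime therefore diverges faster than any power of $1/T$. This establishes a stretched-exponential form of the Umklapp freeze-out predicted by Peierls, without a kinetic equation or an expansion in the coupling.

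*Introduction.—* The conductivity $\kappa$ in Fourier's law, $\mathbf J=-\kappa\nabla T$, is finite only because the heat current decays. Peierls explained how this happens in a perfect insulating crystal [1]. Phonon collisions conserve quasi-momentum except in Umklapp processes, which require energies of the order of the Debye temperature $T_D$. The lifetime of the current should thus grow exponentially in $T_D/T$. The argument assumes well-defined phonons and a Boltzmann equation, and its derivation from a Hamiltonian is an old problem [2].

Non-perturbative methods based on molecular dynamics are best justified above $T_D$ [3]. Below $T_D$, Efremkin, Mossa, Barrat and Holzmann [4] fitted PIMC current correlations with a two-parameter spectral prior. They reproduced the measured conductivity of argon and neon, and found a transport lifetime that rises much more steeply than the phonon lifetimes. However, the prior dominates their uncertainty, and the divergence of the lifetime as $T\to0$ remained a presumption. Convex optimization gives prior-free bounds on smeared spectra from a measured correlator [5,6], but does not predict their temperature dependence.

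Analytical work starts from the observation of Mazur and Suzuki that conserved quantities protect currents [7]. Finite-time versions of their inequality are known [8], and perturbative memory-matrix theory applies the idea to quasi-momentum [9,10]. Stretched-exponential stability times have been proved for weakly coupled classical pinned chains [11]. Closest to our aim is a recent construction, by Schrieffer–Wolff transformations, of an almost conserved momentum for lattice fermions at low density [12]. In a crystal, the excitations are gapless, their number is not conserved, and zero-point motion is present at all wavelengths.

Here we derive a bound that needs no prior, and prove that it captures the low-temperature rise. To our knowledge, this is the first proof of a superpolynomial transport lifetime for an anharmonic quantum crystal with acoustic phonons at fixed coupling. The work is analytical, and no simulations are reported.

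*Theory.—* We set $\hbar=k_B=m=1$ and $\beta=1/T$, and label the $V$ sites of a periodic Bravais crystal by integer coordinates $x$. The Hamiltonian is

$$H=\sum_x\frac{p_x^2}{2}+\sum_{x,r}v_r(u_{x+r}-u_x),\tag{1}$$

where $u_x\in\mathbb R^3$ is the displacement and $r$ runs over finitely many bonds. The full anharmonic heat current along direction 1 is [4,13]

$$J=-\frac12\sum_{x,r}r_1\,v_r'(u_{x+r}-u_x)\cdot(p_x+p_{x+r}-2\bar p),\tag{2}$$

with $\bar p$ the mean momentum. Its spectral function is $\Lambda(\omega)=\frac{\pi}{VZ}\sum_{nm}e^{-\beta E_n}|J_{nm}|^2\delta(\omega-E_m+E_n)$. We study the Green–Kubo integral up to time $t$ and the spectral weight below frequency $\Omega$,

$$\kappa(t)=\frac{\beta^2}{V}\int_0^t\!dt'\Big(1-\frac{t'}{t}\Big)\mathrm{Re}\langle J(t')J\rangle,\qquad D(\Omega)=\frac{\beta^2}{\pi}\int_{-\Omega}^{\Omega}\!\Lambda(\omega)\,d\omega.\tag{3}$$

If $\Lambda$ is continuous at zero in infinite volume, $\kappa(t)$ tends to $\kappa=\beta^2\Lambda(0)$.

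Let $\mathbb E$ denote the average over imaginary-time paths, with action $S$. In this average $J$ is represented by $i\mathcal J$, where $\mathcal J$ is Eq. (2) with $p$ replaced by $\dot u$. Let $\bar{\mathcal J}$ be an average of $\mathcal J(\tau)$ with an even positive weight supported in $|\tau|\le\beta/8$. Let $P$ be any real functional of the paths in the same window that is odd under $\tau\to-\tau$. With $G_{AB}(\tau)=-\mathbb E[A(0)B(\tau)]/V$, define

$$C_J=G_{\bar{\mathcal J}\bar{\mathcal J}}(\tfrac\beta2),\quad I=G_{\bar{\mathcal J}P}(\tfrac\beta2),\quad \chi=G_{PP}(\tfrac\beta2),\quad \delta=G_{PP}(\tfrac\beta4)-\chi.\tag{4}$$

These four numbers determine a weight $D_*=\beta^2I^2/\chi$ and a time $t_*=\beta|I|/\sqrt{2C_J\delta}$. We show in the End Matter that

$$\kappa(t)\ge\frac{D_*t}{2}\Big(1-\frac{t}{t_*}\Big)^2,\qquad D(\Omega)\ge D_*\Big(1-\frac{4}{\Omega t_*}\Big)^2,\tag{5}$$

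for $t\le t_*$ and $\Omega\ge4/t_*$. These inequalities hold at every temperature, for any interaction for which the averages exist, and also for disordered solids. A poor choice of $P$ weakens them but cannot bias them. The bounds are monotone in each of $C_J,|I|,\chi,\delta$, so Monte Carlo confidence limits carry over directly.

The difficulty is to find a $P$ that overlaps with the current and has an almost flat correlator. We obtain one from a noisy block-spin transformation [14]. Choose a length $\ell=\beta/b$ with $1\ll b\ll\ell$, and use coordinates $z=(\tau,x)/\ell$. Define

$$\sigma(z)=\ell^{-3}\sum_x\int d\tau\,\vartheta\big(z-(\tau,x)/\ell\big)\,u_x(\tau),\qquad Y=\sigma+\xi,\tag{6}$$

where $\xi$ is unit white noise. The kernel $\vartheta\ge0$ is even in each coordinate, supported in the unit ball, and has unit integral. We require $|\partial^k\vartheta|\le C^{k+1}(k!)^2$, as holds for the standard bump function.

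Given $Y$, the paths are distributed with the action

$$S_Y=S+\tfrac12(\sigma,\sigma)-(Y,\sigma),\tag{7}$$

where $(\cdot,\cdot)$ is the $L^2$ product in $z$. We write $\langle\cdot\rangle_Y$ for the corresponding average and $W(Y)=\ln\langle e^{(Y,\sigma)}\rangle_0$.

Let $\Theta(z_0)$ be a smooth odd step, rising from $-\frac12$ to $\frac12$ on $[-1,1]$. Let $\zeta(z_0)$ be a smooth even window, equal to 1 for $|z_0|\le b/10$ and to 0 for $|z_0|\ge b/8-1$. Our trial functional is

$$Q=\big(\langle\sigma\rangle_{\zeta Y},\ \Theta\,\zeta\,\partial_1Y\big),\qquad P=\ell^{-1}\,\mathbb E_\xi\,Q.\tag{8}$$

It measures the response of $W$ when the later half of the record $Y$ slides past the earlier half. It can be sampled with an auxiliary PIMC run using Eq. (7), which has no sign problem.

*Results.—* We call the crystal *uniformly stable* if the $v_r$ are smooth and there are constant matrices $M_r$ and constants $c_0,c_1>0$ such that

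$$M_r\le v_r''(y)\le c_1,\qquad\sum_{x,r}(h_{x+r}-h_x)\cdot M_r(h_{x+r}-h_x)\ge c_0\sum_x|\nabla h_x|^2\tag{9}$$

for all $y$ and $h$. The ratio $c_1/c_0$ is arbitrary, so this is not a weak-coupling condition. It includes a harmonically stable Lennard-Jones crystal with a fixed neighbor list, provided the anharmonic part of each bond is smoothly cut off beyond a sufficiently small, fixed distortion.

For such crystals, the Supplementary Material proves the following estimates. They hold as $V\to\infty$, for $K\ln\beta\le b\le c\beta^{1/5}$ with $K$ a large constant:

$$\delta\le\beta^Ce^{-cb},\qquad I\ge cT^5,\qquad\chi\le Cb^8T^5,\qquad C_J\le\beta^C.\tag{10}$$

Here and below, the positive constants $c,C$ do not depend on $T$, $b$ or $V$.

The first estimate expresses the freeze-out of Umklapp processes. The lattice can enter averages of $\sigma$ only through functions of period $1/\ell$ in $z_1$. These functions are also smooth on a much longer scale, so they are nearly constant.

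The second estimate follows from a thermodynamic identity,

$$I\simeq T^2s(T),\tag{11}$$

where $s$ is the exact entropy per site. Equation (S13) gives its precise form. The same relation between energy flux, momentum and entropy is familiar in continuum field theory [15]. Here it holds on the lattice, with exponentially small errors.

Inserting Eq. (10) into Eq. (5), with $b=K\ln t$, gives the main result.

**Theorem.** *For every uniformly stable crystal there are $c,T_0>0$ such that, for $T<T_0$ and $\beta\le t\le\exp(cT^{-1/5})$,*

$$\liminf_{V\to\infty}\kappa(t)\ge\frac{c\,t\,T^3}{(\ln t)^8},\qquad\liminf_{V\to\infty}D(1/t)\ge\frac{c\,T^3}{(\ln t)^8}.\tag{12}$$

Up to the logarithm, heat therefore propagates ballistically, with the Debye weight $T^3$, for a stretched-exponentially long time.

This settles the behavior presumed in Ref. [4]. The prior used there is a sum of Lorentzians of width $\Gamma^{tr}$, with total weight bounded by a power of $\beta$. Its weight below $1/t$ is at most $\beta^C/(\Gamma^{tr}t)$. It is consistent with Eq. (12) only if

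$$\tau^{tr}=1/2\Gamma^{tr}\ge\exp(c'T^{-1/5}).\tag{13}$$

The same argument excludes every relaxation-time model whose lifetimes are all bounded by a power of $1/T$.

If the even part of $\Lambda$ is largest at the origin within $|\omega|\le1/t$, as for a Drude peak, then $\kappa\ge\frac\pi2\,t\,D(1/t)$. In that case the dc conductivity itself exceeds $\exp(c'T^{-1/5})$.

*Conclusions.—* Equilibrium path integrals can certify a long transport lifetime without spectral reconstruction. For uniformly stable crystals, the certified lifetime grows faster than any power of $1/T$, with all anharmonic and vertex corrections included.

The result has limits. The bounds are one-sided, and the statement about the strict dc limit needs the peak condition above. The exponent $1/5$ falls short of the value 1 predicted by Peierls, and we have not evaluated the constants. Equation (5) applies to the unmodified Lennard-Jones solid, whereas Eq. (12) requires Eq. (9). How tight Eq. (5) can be made for argon and neon at experimental temperatures is a question for simulation.

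## End Matter

*Proof of the bounds.—* Inserting a functional $A$ into the path integral over $|\tau|\le\beta/8$ defines an operator. Write its matrix elements as $e^{-\beta(E_n+E_m)/8}A_{nm}$. If $A$ is real and odd, the matrix $A_{nm}$ is real and antisymmetric in a real eigenbasis. Define

$$(A|B)=\frac1{VZ}\sum_{nm}e^{-\beta(E_n+E_m)/2}A_{nm}B_{nm},$$

and let $\omega$ act by multiplication with $E_m-E_n$. For $\beta/4\le\tau\le3\beta/4$,

$$G_{AB}(\tau)=\big(A\big|\cosh[(\beta/2-\tau)\omega]\,B\big).$$

Thus $C_J=\|\bar{\mathcal J}\|^2$, $\chi=\|P\|^2$ and $I=(\bar{\mathcal J}|P)$. Since $\cosh y-1\ge y^2/2$, we also have $\|\omega P\|^2\le32\delta/\beta^2$.

The time average multiplies $|J_{nm}|^2$ by at most $\cosh^2(\beta\omega/8)\le\cosh(\beta\omega/2)$. For any real even filter $F(\omega)$, it follows that $\|F\bar{\mathcal J}\|^2\le\pi^{-1}\int\Lambda F^2d\omega$.

Suppose $|1-F|\le a|\omega|$. Splitting $I=(F\bar{\mathcal J}|P)+(\bar{\mathcal J}|(1-F)P)$ and applying the Cauchy–Schwarz inequality gives

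$$|I|\le\sqrt\chi\,\|F\bar{\mathcal J}\|+a\sqrt{32C_J\delta}/\beta=\sqrt\chi\,\|F\bar{\mathcal J}\|+4a|I|/t_*.$$

For $F=\sin(\omega t/2)/(\omega t/2)$ we may take $a=t/4$, and $\kappa(t)=\frac{\beta^2t}{2\pi}\int\Lambda F^2d\omega$. For the indicator function of $|\omega|\le\Omega$ we may take $a=1/\Omega$. These two choices give Eq. (5).

---

# Supplementary Material

We prove Eq. (10) for uniformly stable crystals. Sections I–III establish locality and approximate translation invariance. Section IV proves that $P$ is almost conserved, and Secs. V and VI determine its overlap with the current. Stress tensors of effective actions and Ward identities with smeared probes have been studied in field theory [19,20]. Here we prove the locality and translation invariance that such a construction needs.

## I. Conventions and inequalities

The sides of the cell are comparable to $N=V^{1/3}$, and $V\to\infty$ is taken first. A number is *negligible* if it is bounded by $\beta^Ce^{-cb}+o(1)$, where $o(1)$ refers to this limit. A random variable is negligible if its $L^p$ norms are. We write $\approx$ for equality up to negligible terms.

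We use two results for measures $e^{-S}$ on $\mathbb R^n$ with $S''\ge A>0$, where $A$ is a constant matrix.

- **Brascamp–Lieb (BL) inequality [16].** One has $\mathrm{Var}\,F\le\mathbb E[\nabla F\cdot A^{-1}\nabla F]$. Consequently, a centered linear function $X=h\cdot(u-\mathbb Eu)$ obeys $\mathbb Ee^X\le\exp(h\cdot A^{-1}h/2)$.
- **Helffer–Sjöstrand formula [17].** One has $\mathrm{Cov}(F,G)=\mathbb E[\nabla F\cdot(\mathcal L+S'')^{-1}\nabla G]$, with $\mathcal L=-\Delta+\nabla S\cdot\nabla\ge0$.

We apply them to time-discretized paths. All constants are independent of the time step, so the bounds pass to the continuum.

To normalize the center of mass, we add $\sum_xu_x^2/2N^2$ to $H$. This term vanishes with $1/N$, and all estimates are uniform in it.

Adding a linear term to $v_r$ changes neither $H$ nor $J$. We use this freedom to set $\langle v_r'\rangle=0$. The term containing $\bar p$ in Eq. (2) is then a product of two independent factors, with variances $O(V)$ (by BL) and $O(1/V)$. Its mean square is $O(1)$, so it does not affect Eq. (3) as $V\to\infty$, and we drop it.

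The Euclidean current is then $\mathcal J=\sum_xj_x$, with

$$j_x=-\tfrac12\sum_rr_1v_r'\cdot(\dot u_x+\dot u_{x+r}),\qquad j(z)=\sum_x\int d\tau\,\vartheta\big(z-(\tau,x)/\ell\big)j_x(\tau).$$

Time integrals are of Stratonovich type. We choose $\bar{\mathcal J}=\ell^{-1}\int d^3z\,j(z)$, evaluated at $z_0=0$.

## II. Locality

Distances are measured in the coordinate $z$.

**Lemma 1.**

(a) *If $F$ and $G$ depend on the paths in regions at distance $d$, then, uniformly in $Y$,*
$$|\mathrm{Cov}_Y(F,G)|\le Ce^{-cd}\|F\|_2\|G\|_2.$$

(b) *Local averages $\langle\cdot\rangle_Y$ in two cells that agree on a ball of radius $R$ around the observable differ by at most $\beta^Ce^{-cR}$, times polynomially bounded moments.*

(c) *Condition the thermal measure on the static modes $\bar u_x=\beta^{-1}\int u_x\,d\tau$. Then (a) holds for regions at spatial distance $d$, with $d/b$ in place of $d$.*

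*Proof.* By Eq. (9) and the Poincaré inequality on balls of radius $\ell$, the Hessian of $S_Y$ is bounded above and below by constant multiples of

$$\|h\|^2=\sum_x\int d\tau\,\big(|\dot h|^2+|\nabla h|^2+\ell^{-2}|h|^2\big).$$

All couplings have bounded range in $z$. Conjugating the Hessian by $e^{\epsilon\psi}$, with $\psi$ 1-Lipschitz, therefore changes its quadratic form by at most $C\epsilon\|h\|^2$, as in Ref. [18]. For small fixed $\epsilon$ it stays coercive, and the Helffer–Sjöstrand formula gives

$$|\mathrm{Cov}(F,G)|^2\le C\;\mathbb E\|e^{\epsilon\psi}\nabla F\|_*^2\;\mathbb E\|e^{-\epsilon\psi}\nabla G\|_*^2.\tag{S1}$$

Here $\|\cdot\|_*$ is the dual norm.

Now let $\tilde F$ be the average of $F$ conditional on the paths outside a fixed neighborhood of its region. Given a shift $h$, use a cutoff to obtain $\tilde h$, which equals $h$ outside that neighborhood and vanishes on the region of $F$. A change of variables gives

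$$\partial_h\tilde F=-\mathrm{Cov}(F,\partial_{\tilde h}S_Y\mid\text{outside}).\tag{S2}$$

By BL, $\partial_{\tilde h}S_Y$ has conditional variance at most $C\|h\|^2$. Hence $\mathbb E\|\nabla\tilde F\|_*^2\le C\|F\|_2^2$, and $\nabla\tilde F$ is supported near the region of $F$.

Define $\tilde G$ in the same way. For large $d$, conditional independence gives $\mathrm{Cov}(F,G)=\mathrm{Cov}(\tilde F,\tilde G)$. Equation (S1), with $\psi$ the distance from the first region, proves (a).

For (b), use Eq. (S2) with the ball of radius $R$ as the neighborhood, and with $\tilde h$ supported near its boundary. The covariance is then smaller by a factor $e^{-cR}$. The outside data enter only through bounded couplings in a boundary layer and through the endpoints of the paths. Interpolating between the data of the two cells proves (b).

For (c), variations at fixed $\bar u$ have zero time average, so $\int|\dot h|^2\ge(2\pi/\beta)^2\int|h|^2$. The proof of (a) applies with $\ell$ replaced by $\beta$ and with purely spatial cutoffs. ∎

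*Moments.* Linear fields have Gaussian tails about their means, by BL. Their means vanish at $Y=0$, by translation invariance and the equation of motion summed over the cell. For general $Y$ they are controlled by (a), through

$$\langle\sigma(z)\rangle_Y=\int_0^1dt\,\mathrm{Cov}_{tY}\big(\sigma(z),(Y,\sigma)\big),$$

and likewise for $u_x(\tau)$.

The current of a bond is linear in the velocity of its center of mass, $y=u_x+u_{x+r}$. Fix all variables except $y$ on a time interval. By BL, the integral of $v_r'\cdot\dot y$ against a weight $k$ has Gaussian tails, with variance at most $C\int k^2|v_r'|^2$. The conditional mean of $y$ solves the averaged equation of motion, whose force grows at most linearly. The moments of $j(z)$ are therefore polynomially bounded in $\beta$ and in the local size of $Y$.

*Densities.* Call a random source $Y$ *admissible* if its norm in a fixed negative Sobolev space on each unit ball has uniformly Gaussian tails. The record $\sigma+\xi$ is admissible, because BL bounds $\mathrm{Var}\,\sigma$ by an integral of $k^{-2}$ that converges in three dimensions. Its bounded multiples, cutoffs, translates and small linear deformations are also admissible.

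Write $f'[h]$ for the derivative of $f$ with respect to $Y$ along $h$. A *density* $f(z;Y)$ is built as follows. Start from the $\langle\cdot\rangle_Y$ average of a product of fields smeared near $z$, possibly integrated against $Y$, with at most one factor $j$. Then apply a bounded number of these operations:

- replace $Y$ by $tY$ and integrate over $t\in[0,1]$;
- differentiate along $a\cdot\partial Y$ or $aY$, where the smooth coefficient $a$ grows at most linearly away from $z$ and depends on space only through the position relative to $z$.

Each derivative adds a linear field $(h,\sigma)$ to a cumulant. Cut $h$ into unit cells. A set of cells of diameter $d$ splits into two groups at distance at least $cd$. The cumulant is a sum of terms that each contain a covariance between the groups, so it decays as $e^{-cd}$ by Lemma 1(a). For admissible $Y$ we obtain two properties.

**(D1)** The moments of $f$ are at most $\beta^C$, and at most $C$ if $j$ does not occur. Changing $Y$ beyond distance $R$ changes $f$ by at most $Ce^{-cR}$ times this bound.

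**(D2)** Up to a negligible error, $f$ may be computed in infinite space-time, with $Y$ extended periodically.

Property (D2) follows from Lemma 1(b) with $R=b/4$. Unless stated otherwise we use the infinite version, for which linear deformations of $Y$ make sense.

Two densities will recur:

$$w(z)=\int_0^1dt\,\big\langle(\vartheta(z-\cdot)Y,\sigma)\big\rangle_{tY},\qquad D_{\mu\nu}f(z)=f'(z)\big[(\cdot-z)_\mu\partial_\nu Y\big].\tag{S3}$$

When computed in the cell, $\int w\,dz=W$ exactly.

**Lemma 2.** *Let $f$ be a density and let $G=\int g\,dz'$ be an integral of densities. Suppose that $f(z)$ or $G$ is odd under a time reflection. Then*

$$\mathbb E[f(z)G]=\int dz'\,\mathbb E\,\mathrm{Cov}\big(f(z),g(z')\mid\bar u\big),$$

*and the integrand is at most $\beta^Ce^{-cd/b}$ at spatial distance $d$. In particular, $\mathbb E[f(z)G]$ is negligible if $f$ or $g$ is.*

*Proof.* The conditional measure is invariant under time reflections, so the odd factor has zero conditional mean. Truncate both densities at distance $d/3$ using (D1). The noises in the two regions are independent, so Lemma 1(c) gives the decay. For the last claim, use the bound $\|f\|_2\|g\|_2$ at distances below $Cb^2$ and the decay beyond. ∎

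This lemma is what removes the long-range correlations of the acoustic modes from the problem.

## III. Continuous translations

Time translation invariance is exact. The next lemma gives its spatial counterpart.

**Lemma 3.** *If $b\le c\beta^{1/5}$, every density satisfies*

$$\partial_1f(z)\approx f'(z)[\partial_1Y].\tag{S4}$$

*Proof.* By the decay of cumulants, it suffices to treat $\langle A\rangle_Y$, where $A$ is a product of a bounded number of smeared fields within distance $b$ of $z$.

Translate both $A$ and $Y$ by a real amount $a$ along direction 1, and call the resulting average $g(a)$. We must show that $g'(0)$ is negligible. Lattice invariance makes $g$ periodic with period $1/\ell$.

Cut off $Y$ at distance $2b$, and call the corresponding function $g_b$. It differs from $g$ by at most $\beta^Ce^{-cb}$, and so does its first derivative. Outside an event of probability $Cb^4e^{-cb^2}$, all local norms of $Y$ in this ball are at most $b$. The total norm of the truncated source is then at most $Cb^3$. The exceptional event contributes negligibly by (D1).

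Around any real $a_0$ we can write

$$g_b(a_0+a)=\frac{\langle A_ae^{X_a}\rangle}{\langle e^{X_a}\rangle}.$$

Here the averages use the source at $a_0$, and $X_a$ is the change in $(Y,\sigma)$ with its mean subtracted. By BL and the derivative bound on $\vartheta$, the $k$th Taylor coefficient of $X_a$ has Gaussian tails on the scale $C^kk!\,b^3$.

Take $n+1\le b$, and replace $X_a$ and $A_a$ by their Taylor polynomials of degree $n+1$. This leaves the first $n+1$ derivatives at $a=0$ unchanged. For complex $|a|\le cb^{-3}$, the polynomial $X_a$ has Gaussian tails on a small scale. The denominator is then within $\frac12$ of 1, and the numerator is polynomially bounded. Cauchy's estimate gives

$$|g_b^{(n+1)}|\le\beta^C\,(n+1)!\,(Cb^3)^{n+1}.$$

Let $\Delta$ be the forward difference with step $1/\ell$. Newton's differentiation formula gives

$$g_b'(0)=\ell\sum_{k=1}^n\frac{(-1)^{k-1}}{k}\Delta^kg_b(0)+O\!\left(\beta^C(Cnb^3/\ell)^n\right).$$

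Periodicity gives $\Delta^kg=0$, so $|\Delta^kg_b|\le2^k\beta^Ce^{-cb}$. Choose $n=\lfloor c'b\rfloor$ with $c'$ small. The sum is then negligible. The remainder is negligible if $\ell\ge Cb^4$, that is, if $b\le c\beta^{1/5}$. ∎

## IV. Conservation of the quasi-momentum

Write $\bar{\mathbb E}$ for the expectation averaged over the spatial position of $z$.

The law of $Y$ has density proportional to $e^{W}$ with respect to white noise. White noise is invariant under volume-preserving maps. For every smooth, periodic, divergence-free vector field $v$ we therefore have the exact Ward identity

$$\mathbb E\,f'[v\cdot\partial Y]+\mathbb E\big(f\;W'[v\cdot\partial Y]\big)=0.\tag{S5}$$

For $v=a(z_0)\partial_1$, Lemma 3 and $\int a(z_0)\,\partial_1w\,dz=0$ give

$$W'[a\,\partial_1Y]\approx\int dz\;w'(z)\big[(a-a(z_0))\,\partial_1Y\big].\tag{S6}$$

Between integrals, $\approx$ means that the difference is the integral of a negligible density.

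Equation (8) is $W'[\Theta\,\partial_1Y]$ evaluated at the source $\zeta Y$. Equation (S6) and (D1) thus yield

$$Q\approx\int_{|z_0|<b/20}q(z)\,dz,\qquad q(z)=w'(z)\big[(\Theta-\Theta(z_0))\,\partial_1Y\big],\tag{S7}$$

with $\|q(z)\|_2\le Ce^{-c|z_0|}$. Let $Q_s$ be the translate of $Q$ to time $s$. It is exactly odd about $s$.

**Lemma 4.** *Let $f$ be a density at $z$, and let $s$ be at distance at least $b/5$ from $z_0$. Then*

$$b\,\bar{\mathbb E}[f(z)Q_s]\approx\bar{\mathbb E}\,D_{01}f+\bar{\mathbb E}\Big[f(z)\int D_{01}w\Big].\tag{S8}$$

*Proof.* Use Eq. (S5) with $v=a\,\partial_1$, where $a$ is the periodic sawtooth

$$a(z_0')=(z_0'-s)-b\,\Theta(z_0'-s),\qquad|z_0'-s|\le b/2.$$

Near $z_0$ this function is linear with slope one. Hence

$$f'[a\,\partial_1Y]\approx D_{01}f+a(z_0)f'[\partial_1Y].$$

By Lemma 3, the last term is negligible after spatial averaging.

Equations (S6) and (S7) give

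$$W'[a\,\partial_1Y]\approx\int D_{01}w-b\,Q_s.$$

All three terms are exactly odd about $s$, so their difference is odd too. By Lemma 2, its correlation with $f$ is negligible. ∎

The right side of Eq. (S8) does not depend on $s$. Taking $f=q$ and using Eq. (S7), we find that $\mathbb E[Q_0Q_s]/V$ is constant for $b/4\le s\le3b/4$, up to negligible terms. The noises in the two windows are independent, so this quantity equals $-\ell^2G_{PP}(\ell s)$. Therefore

$$\delta\approx0.$$

Equation (S7) and the proof of Lemma 2 also give $|\mathbb E[Q_0Q_{b/2}]|\le Cb^3V/\ell^3$. No power of $\beta$ appears, because $q$ does not contain $j$. It follows that

$$\chi\le Cb^3\ell^{-5}=Cb^8T^5.$$

Finally, $j(z)$ is local and odd, with polynomially bounded moments. Lemma 1(c) gives $C_J\le\beta^C$.

## V. Overlap with the heat current

In this section $Q$ denotes $Q_s$ with $s=z_0+b/2$. By our definitions,

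$$I=-\ell^{-5}\,\bar{\mathbb E}[j(z)Q].$$

### A. Expressing the current through the record

Shift each path in time, $u_x(\tau)\to u_x(\tau+\epsilon x_1)$. The kinetic and pinning terms are invariant. To first order, the potential term changes by $-\epsilon\int\mathcal J\,d\tau=-\epsilon\int j\,dz$. The field $\sigma$ changes by $\epsilon(z_1\partial_0\sigma+\rho)$, where $\rho$ is defined as in Eq. (6) with the kernel $-z_1\partial_0\vartheta$.

For compactly supported $Y$, invariance of the path integral gives

$$\int\langle j\rangle_Y\,dz+\big\langle(Y-\sigma,\ z_1\partial_0\sigma+\rho)\big\rangle_Y=0.$$

To justify the linear shift, take a large cell and a periodic shift that is linear in a growing region around the support of $Y$. Far from that support, the averages approach their values at $Y=0$ exponentially fast. Those values vanish by time reflection.

We have $(\sigma,z_1\partial_0\sigma)=0$ and $(Y,z_1\partial_0\langle\sigma\rangle_Y)=-\int D_{10}w$. Hence the density

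$$R=\langle j\rangle_Y-D_{10}w+\gamma,\qquad\gamma(z)=\big\langle(\vartheta(z-\cdot)(Y-\sigma),\rho)\big\rangle_Y,\tag{S9}$$

has zero integral for every compactly supported $Y$. It also vanishes at $Y=0$.

We claim that $\bar{\mathbb E}[RQ]\approx0$. Define

$$k(z,z')=\int_0^1dt\,R'(z;tY)\big[\vartheta(z'-\cdot)Y\big].$$

Then $\int k\,dz'=R(z)$ and $\int k\,dz=0$. The second identity extends from compactly supported to admissible $Y$ by (D1). With $k_r(z)=k(z,z+r)$, this gives

$$R(z)=\int dr\,\big[k_r(z)-k_r(z-r)\big].$$

The density $k_r$ decays exponentially in $r$, so $|r|>b/4$ contributes negligibly. For smaller $r$, translating $k_r$ is equivalent, after spatial averaging, to translating $Q$ in time. By Lemma 4 this changes the correlation only negligibly, which proves the claim.

When computed in the cell, $\gamma$ is the conditional expectation of $(\vartheta(z-\cdot)\xi,\rho)$ given $Y$. The noise near $z$ is centered and independent of both $\rho$ and $Q$. Thus $\bar{\mathbb E}[\gamma Q]\approx0$.

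Since $Q$ is a function of $Y$, we also have $\bar{\mathbb E}[jQ]\approx\bar{\mathbb E}[\langle j\rangle_YQ]$. Equation (S9) and Lemma 4 now yield

$$b\,\bar{\mathbb E}[jQ]\approx\bar{\mathbb E}\,D_{01}D_{10}w+\bar{\mathbb E}\Big[D_{01}w(z)\int D_{10}w\Big].\tag{S10}$$

In the last term we exchanged the two factors, which the average over $z$ permits.

### B. The commutator of two shears

Apply Eq. (S5) with $f=D_{01}w(z)$ and $v=\eta(z_1')\partial_0$. Here $\eta$ is a sawtooth equal to $z_1'-z_1$, except for a smooth drop on the opposite side of the cell.

The drop has height $O(N)$. Because $f$ is odd, Lemma 2 shows that its contribution decays exponentially in $N$. The last term of Eq. (S10) is therefore $-\bar{\mathbb E}D_{10}D_{01}w$, up to negligible terms.

The second derivatives of $w$ cancel in the commutator, and $[z_1\partial_0,z_0\partial_1]=z_1\partial_1-z_0\partial_0$. We obtain

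$$I\approx T\mathcal H,\qquad\mathcal H=\ell^{-4}\,\bar{\mathbb E}\,(D_{00}-D_{11})w.\tag{S11}$$

### C. Identification with the entropy

Compare the cell with a second one, of inverse temperature $e^\lambda\beta$, whose first side is multiplied by $e^{-\lambda}$. Choose the small number $\lambda$ so that this side is an integer, and keep $\ell$ fixed. The two cells have the same space-time volume. The map

$$Y_\lambda(z)=Y(e^{-\lambda}z_0,\,e^\lambda z_1,\,z_2,\,z_3)$$

carries white noise on the first cell to white noise on the second.

Let $Z_0$ be the partition function of Eq. (7) at $Y=0$. Gaussian integration gives $Z=Z_0\,\mathbb E_\xi e^{W(\xi)}$. Jensen's inequality then gives

$$\ln\frac{Z_\lambda}{Z_{0,\lambda}}-\ln\frac{Z}{Z_0}=\ln\mathbb E\,e^{W_\lambda(Y_\lambda)-W(Y)}\ge\mathbb E\big[W_\lambda(Y_\lambda)-W(Y)\big].\tag{S12}$$

First, $\ln Z_0$ per unit space-time volume is the same in both cells, up to negligible terms. To see this, interpolate linearly between $S_{Y=0}$ and the harmonic action with frequencies $\omega_k^2=\ell^{-2}+4\sum_i\sin^2(k_i/2)$. The Hessian bounds of Lemma 1 hold along the interpolation. The derivative of the free energy is a local average, to which Lemma 1(b) applies. At the harmonic end, the thermal correction is $O(e^{-b})$.

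The same argument, with a small fixed pinning frequency $\nu$, shows that the physical free energy per site has a limit $\mathsf f(\beta)$ independent of the shape of the cell. Removing that pinning changes the limit by $O(\nu^2)$, since $\langle u_x^2\rangle$ is bounded by BL.

Next, by (D2), both $W$ and $W_\lambda$ are integrals of the same density $w$. Change variables in $W_\lambda$ and translate the source so that the deformation is centered at $z$. Lattice translations are exact, and Lemma 3 handles the fractional remainder. Taylor's formula and (D1) show that the right side of Eq. (S12) equals

$$\beta V\big[-\lambda\mathcal H+O(\beta^C\lambda^2)+\text{negligible}\big].$$

Consequently,

$$\mathsf f(e^\lambda\beta)-\mathsf f(\beta)\le\lambda\mathcal H+\beta^C\lambda^2+\beta^Ce^{-cb}.$$

Take $\lambda$ of either sign, with modulus of order $e^{-cb/2}$. Such values are available for large $N$. The entropy $s=-\partial\mathsf f/\partial T$ is increasing in $T$, so Eq. (S11) gives

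$$T^2s(e^{-|\lambda|}T)-\varepsilon\le I\le T^2s(e^{|\lambda|}T)+\varepsilon,\tag{S13}$$

with $\varepsilon$ negligible. This is the precise form of Eq. (11).

## VI. Entropy bound and proof of the theorem

It remains to show that $s\ge cT^3$. Consider the $n\ge cVk_0^3$ real Fourier modes with $k_0/2<|k|<k_0$. By BL at $\beta\to\infty$, each has variance at most $C/k_0$ in the ground state.

Displace the ground state by independent centered Gaussian amplitudes of variance $1/k_0$ in these modes, and use the resulting mixture as a trial state. By Eq. (9), its energy exceeds the ground-state energy $E_0$ by at most $Cnk_0$.

Measuring the modes returns the Gaussian amplitudes plus independent noise of variance at most $C/k_0$. Linear estimation shows that the mutual information is at least $\frac n2\ln(1+1/C)$. Holevo's bound states that the entropy of a mixture of pure states is at least the information that any measurement yields about their label [21]. The entropy of the trial state is therefore at least $cn$.

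The Gibbs variational principle bounds the free energy by $E_0+Cnk_0-cTn$. Choosing $k_0$ as a small multiple of $T$ makes this at most $E_0-cVT^4$. The thermal energy is at least $E_0$, so $Ts\ge cT^4$.

For $b\ge K\ln\beta$ with $K$ large, Eq. (S13) now gives $I\ge cT^5$. Together with Sec. IV, this proves Eq. (10). Hence

$$D_*\ge cT^3/b^8,\qquad t_*\ge\beta^{-C}e^{cb}.$$

For $t\ge\beta$, choose $b=K\ln t$, with $K$ large enough that $t_*\ge8t$. The condition $b\le c\beta^{1/5}$ becomes $t\le\exp(c'\beta^{1/5})$. Equation (5), with $\Omega=1/t$, gives Eq. (12). ∎
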